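\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{No butterfly effect for Yang-Baxter spin lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small {\bf Abstract.} We prove that the classical
out-of-time-ordered correlator of the infinite integrable
Landau-Lifshitz circuit, and of its Grassmannian analogues, grows at
most like $t^{5/4}\log t$ at infinite temperature, although the
circuit has exponentially unstable orbits. The Lyapunov exponent also
vanishes in every translation-invariant state of finite entropy. For
finite chains its vanishing was observed numerically by \v{Z}. Krajnik
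and T. Prosen.}

\bigskip

\subsection*{Introduction}

In 1969 A.I. Larkin and Yu.N. Ovchinnikov considered the mean square
of the derivative of a trajectory with respect to its initial data
\cite{LO}. This quantity, the classical out-of-time-ordered correlator
(OTOC), has become a standard measure of the butterfly effect in
many-body systems. Simulations of the Heisenberg chain show
exponential growth of perturbations inside a light cone \cite{Da}.
For integrable chains no such growth is expected \cite{KHN}, and
Krajnik and Prosen \cite{KP} found numerically that the largest
Lyapunov exponent of their integrable Landau-Lifshitz circuit vanishes
on a ring.

This expectation does not follow from the general theory. The
Liouville-Arnold theorem gives no estimates uniform in the volume.
Moreover, even with one degree of freedom the OTOC of an integrable
system can grow exponentially, because an unstable fixed point
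dominates the average \cite{XSC}. The rigorous bounds known to us for
infinite interacting lattices are of Lieb-Robinson type
\cite{MPPT,RS,IST}, and they allow exponential growth inside the cone.

In this note we settle the question for the circuit of \cite{KP} and
for the Grassmannian models of \cite{KIP}. These systems do have
exponentially unstable orbits, but their OTOC is bounded by a power of
time. The Lax matrices turn the dynamics into addition of subspaces of
a Hardy space, and the OTOC into the area density of a rational curve
whose degree is linear in time.

\subsection*{Yang-Baxter lattices and their response to perturbations}

For $0<k<N$ let $X_k$ be the Grassmannian of Hermitian projectors of
rank $k$ in $\C^N$. We give it the metric induced by the
Hilbert-Schmidt norm $\|\cdot\|$ and the invariant (``uniform'')
probability measure $dp$. For $g\in GL_N(\C)$ let $g[p]$ be the
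projector onto $g\Ran p$. The tangent space at $p$ is
${\rm Hom}(\Ran p,\C^N/\Ran p)$, so this action has the Jacobian
\begin{equation}\label{jac}
J_g(p)=\det(g^*g)^k\,\det(g^*g|_p)^{-N},
\end{equation}
where $|_p$ denotes compression to $\Ran p$.

For $\gamma$ in the upper half-plane define the {\it Lax matrix}
\[
L(p,\gamma;\zeta)=I+(b_\gamma(\zeta)-1)p,\qquad
b_\gamma(\zeta)=\frac{\zeta-\gamma}{\zeta-\bar\gamma}.
\]
The spectral parameter $\zeta$ will often be omitted. We have
\[
L(p,\gamma;\bar\zeta)^*=L(p,\gamma;\zeta)^{-1},\qquad
b_\gamma L(p,\gamma)^{-1}=L(I-p,\gamma).
\]
Fix ranks $0<k,l<N$ and two points $\alpha\ne\beta$ of the upper
half-plane. Consider the map $R:(x,y)\mapsto(\tilde x,\tilde y)$ of
$X_k\times X_l$ given by
\begin{equation}\label{map}
\tilde x=L(y,\beta;\alpha)^{-1}[x],\qquad
\tilde y=L(x,\alpha;\bar\beta)[y].
\end{equation}
This is the Yang-Baxter map describing the permutation of B\"acklund
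transformations and the interaction of matrix solitons \cite{TU,GV}.
We use it in the form singled out in \cite{SV}, where each variable is
acted on by the Lax matrix of the other. It is equivalent to the
relation
\begin{equation}\label{Lax}
L(x,\alpha)L(y,\beta)=L(\tilde y,\beta)L(\tilde x,\alpha).
\end{equation}
Indeed, the rational function
$L(\tilde y,\beta)^{-1}L(x,\alpha)L(y,\beta)L(\tilde x,\alpha)^{-1}$
equals $I$ at infinity. Its residues at $\alpha$ and $\bar\beta$
vanish exactly when (\ref{map}) holds. Its residues at $\bar\alpha$
and $\beta$ give the same conditions, written for the orthogonal
complements.

Reading (\ref{Lax}) from right to left, we see that $R$ is bijective
and that
\[
y=L(x,\alpha;\beta)^*[\tilde y],\qquad
\tilde x=L(\tilde y,\beta;\alpha)^*[x].
\]
Let $\rho=|b_\alpha(\beta)|=|b_\beta(\alpha)|$. By (\ref{jac}), both
$dx\,dy$ and $d\tilde x\,d\tilde y$ are equal to
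$\rho^{2kl}\det(I-(1-\rho^2)x\tilde y)^{-N}dx\,d\tilde y$. Hence $R$
preserves the uniform measure.

Now put the variables, called {\it spins}, on the edges of
${\mathbb Z}^2$. Every unit square carries $x$ at the bottom, $y$ on
the left, $\tilde x$ at the top and $\tilde y$ on the right. The edges
joining the diagonals $m+n=t$ and $m+n=t+1$ form a staircase, the
configuration at time $t$. The horizontal and vertical edges going
right and up from $(m,n)$ are numbered $j=n-m$ and $j=n-m+1$, and their
spins are denoted by $p_j(t)$. Thus one time step replaces every pair
$(p_j,p_{j+1})=(x,y)$ with $j\equiv t \pmod 2$ by
$(\tilde y,\tilde x)$.

Let $D_{ij}(t)$ be the Hilbert-Schmidt norm of the differential of
$p_j(t)$ with respect to $p_i(0)$. It vanishes for $|i-j|>t$. Let $\E$
denote the average over independent uniform initial spins, that is,
over the state of infinite temperature. The {\it OTOC} is
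$\E D_{ij}(t)^2$. The letters $c,C$ stand for positive constants
depending only on $N,\alpha,\beta$.

Our main result is the following bound.

\begin{theorem}
For all $i,j$ and all $t\ge1$,
\begin{equation}\label{main}
\E D_{ij}(t)^2\le C\,t^{5/4}\log(t+1).
\end{equation}
On the light cone $\E D_{1,1-t}(t)^2=2l(N-l)$ for all $t$. In
particular, the exponential growth rate of $\sum_j\E D_{ij}(t)^2$ is
zero.
\end{theorem}

The proof takes six steps.

\medskip

{\it 1. Reduction to a quadrant.} Inverting (\ref{Lax}) shows that the
change $j\mapsto1-j$, $p\mapsto I-p$, $\alpha\leftrightarrow\beta$
gives a lattice of the same kind. Using also the shift by two sites,
we may assume $i=1$.

Let $x_1,x_2,\dots$ and $y_1,y_2,\dots$ be the spins on the horizontal
and vertical rays issuing from $(0,0)$. They determine all spins in
the quadrant $m,n\ge0$. Any finite number of them lie on a staircase
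obtained from the initial one by finitely many applications of $R$.
They are therefore independent and uniform, and the same holds for the
rays issuing from $(0,1)$. The spin $y_1=p_1(0)$ influences neither
the other spins on the rays from $(0,0)$ nor the edges outside the
quadrant.

Fix a projector $q$ of rank one. Let $\delta$ denote the derivative at
$\theta=0$ when all the $y_s$ are conjugated by $e^{\ii\theta q}$ and
the $x_s$ are kept fixed. We will show that the spin $p$ on any edge
of the rectangle $[0,m]\times[0,n]$ satisfies
\begin{equation}\label{key}
\E\|\delta p\|^2\le C(m+n)^{5/4}\log(m+n+1).
\end{equation}

This implies (\ref{main}). Let $\delta'$ be the analogous derivative
in which only $y_2,y_3,\dots$ are conjugated. It is the derivative
$\delta$ for the quadrant with corner $(0,1)$, and it vanishes on the
remaining edges, so it also obeys (\ref{key}). The difference
$\delta-\delta'$ is the derivative along the vector $\ii[q,y_1]$.
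Every unit tangent vector at $y_1$ has the form $\ii[h,y_1]$ with $h$
Hermitian and $\|h\|=1$. It remains to let $q$ run over a fixed basis
of the Hermitian matrices consisting of rank one projectors.

\medskip

{\it 2. The dynamics as addition of subspaces.} Attach the matrix
$L(I-p,\alpha)$ to a horizontal edge with spin $p$, and $L(p,\beta)$
to a vertical one. Relation (\ref{Lax}) can be rewritten as
\[
L(I-x,\alpha)L(\tilde y,\beta)=L(y,\beta)L(I-\tilde x,\alpha).
\]
So the product $\Theta_{m,n}$ of these matrices, taken from left to
right along an up-right path from $(0,0)$ to $(m,n)$, does not depend
on the path.

Let $H^2\subset L^2(\R;\C^N)$ be the Hardy space of the upper
half-plane. A finite product $\Theta$ of Lax matrices is holomorphic
there and unitary on $\R$. Put $K(\Theta)=H^2\ominus\Theta H^2$. We
use three standard facts (see \cite{Dy}). The first two are
\begin{equation}\label{K}
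K(\Theta_1\Theta_2)=K(\Theta_1)\oplus\Theta_1K(\Theta_2),\qquad
K(L(p,\gamma))=e_\gamma\Ran p,
\end{equation}
where $e_\gamma(\zeta)=\sqrt{\im\gamma/\pi}\,(\zeta-\bar\gamma)^{-1}$
has norm one. The third is that the orthogonal projector onto
$K(\Theta)$ has the integral kernel
\begin{equation}\label{ker}
\frac{I-\Theta(\zeta)\Theta(\xi)^*}{2\pi\ii(\xi-\zeta)},\qquad
\zeta,\xi\in\R.
\end{equation}

By (\ref{K}) and path independence, $K(\Theta_{m,n})$ contains both
$U=K(\Theta_{m,0})$ and $V=K(\Theta_{0,n})$, and its dimension is
$\dim U+\dim V$. The elements of $U$ and $V$ are rational functions
vanishing at infinity, with poles only at $\bar\alpha$ and only at
$\bar\beta$ respectively. Hence $U\cap V=0$ and
\begin{equation}\label{sum}
K(\Theta_{m,n})=U+V.
\end{equation}
The space $U$ depends only on the $x_s$, and $V$ only on the $y_s$.
Conjugating all the $y_s$ by a unitary matrix $g$ replaces $V$ by
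$gV$.

Let $\Pi$ be the projector onto $U+V$. The aim of the next three steps
is the estimate
\begin{equation}\label{Pi}
\E\|\delta\Pi\|^2\le Cn^{5/4}.
\end{equation}

\medskip

{\it 3. Complex rotations.} Put
$B_s=L(y_1,\beta)\cdots L(y_s,\beta)$ and $V_s=K(B_s)$, with $B_0=I$.
Let $T$ be the adjoint of multiplication by $b_\beta$ in $H^2$. Then
\[
\{f:Tf\in V_{s-1}\}=K(b_\beta B_{s-1})=V_{s-1}\oplus e_\beta B_{s-1}\C^N,
\]
while $V_s=V_{s-1}\oplus e_\beta B_{s-1}\Ran y_s$. By induction, the
sequences $y=(y_1,\dots,y_n)$ are in one-to-one correspondence with
the chains
\[
0=V_0\subset V_1\subset\dots\subset V_n,\qquad \dim V_s=sl,\qquad
TV_s\subset V_{s-1}.
\]
Constant matrices commute with $T$, so the whole group $GL_N(\C)$ acts
on such chains. We write this action as $y\mapsto y'=g\cdot y$. It
replaces $V$ by $gV$, and for unitary $g$ it is conjugation.

The action is triangular. Namely, $y_s'=g_s[y_s]$, where the matrix
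$g_s\in GL_N(\C)$ is defined by
\[
g\,e_\beta B_{s-1}u\equiv e_\beta B'_{s-1}g_su\pmod{gV_{s-1}},
\qquad u\in\C^N,
\]
and depends smoothly on $g,y_1,\dots,y_{s-1}$ only. Its Jacobian is
therefore $\prod_sJ_{g_s}(y_s)$.

Note that $|g_su|$ is the distance from $g\,e_\beta B_{s-1}u$ to
$gV_{s-1}$, and that $e_\beta B_{s-1}u$ is orthogonal to $V_{s-1}$.
For $g=e^{rq}$ with small real $r$ this gives
\[
g_s^*g_s=I+2rh_s+O(r^2),\qquad
h_s=\int_\R B_{s-1}^{-1}\,q\,B_{s-1}\,d\mu,
\]
where $d\mu=|e_\beta|^2d\zeta$. Denote the traceless part of a matrix
by $^\circ$. By (\ref{jac}) the Jacobian equals $1-2NrZ+O(r^2)$, where
\[
Z=\sum_{s=1}^n\tr(h_s^\circ y_s).
\]
Differentiating the change of variables formula we get, for every
smooth $F$,
\begin{equation}\label{parts}
\frac{d}{dr}\Big|_{r=0}\E\,F(e^{rq}\cdot y)=2N\,\E(FZ).
\end{equation}

\medskip

{\it 4. A rational curve.} Choose bases $u_a$ of $U$ and $v_a$ of $V$,
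and put
\[
\phi(r,\theta)=\log\big\|u_1\wedge u_2\wedge\dots\wedge
gv_1\wedge\dots\wedge gv_{nl}\big\|^2,\qquad g=e^{(r+\ii\theta)q}.
\]
This function is smooth, because $U\cap gV=0$ by the location of the
poles. A change of bases adds a constant to it. If $\Pi(r,\theta)$ is
the projector onto $U+gV$, then
\begin{equation}\label{curv}
(\partial_r^2+\partial_\theta^2)\phi=2\|\partial_\theta\Pi\|^2.
\end{equation}
To see this, let $W$ be the matrix with columns $u_a,gv_a$, which is
holomorphic in $r+\ii\theta$. Then $\phi=\log\det W^*W$ and
$\Pi=W(W^*W)^{-1}W^*$. Put $Y=(I-\Pi)W'(W^*W)^{-1}W^*$, where $W'$ is
the complex derivative. Differentiation gives
$\partial\bar\partial\phi=\|Y\|^2$ and
$\partial_\theta\Pi=\ii Y-\ii Y^*$. Since $Y^2=0$, this proves
(\ref{curv}).

We have $g=I+(z-1)q$ with $z=e^{r+\ii\theta}$, so the exterior product
above is a vector-valued polynomial in $z$ of degree at most $nl$. The
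mean value of $\phi$ over $\theta$ is convex in $r$ by (\ref{curv}).
Its slope tends to a non-negative limit as $r\to-\infty$, and to twice
the degree as $r\to+\infty$. Therefore the smooth function of the
spins
\[
\kappa(x,y)=\frac1{2\pi}\int_0^{2\pi}\partial_r\phi(0,\theta)\,d\theta
\]
satisfies $0\le\kappa\le2nl$.

Replacing $y$ by $e^{rq}\cdot y$ shifts the first argument of $\phi$
by $r$. Hence (\ref{curv}) gives
\[
\frac{d}{dr}\Big|_{r=0}\kappa(x,e^{rq}\cdot y)
=\frac1{\pi}\int_0^{2\pi}\|\partial_\theta\Pi(0,\theta)\|^2d\theta.
\]
The uniform measure is invariant under conjugation by
$e^{\ii\theta q}$, so the expectation of the right-hand side is
$2\,\E\|\delta\Pi\|^2$. Applying (\ref{parts}) for fixed $x$, we
arrive at
\begin{equation}\label{ident}
\E\|\delta\Pi\|^2=N\,\E(\kappa Z)\le2Nnl\,(\E Z^2)^{1/2}.
\end{equation}

\medskip

{\it 5. The variance of $Z$.} The matrix $h_s^\circ$ is traceless and
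depends only on $y_1,\dots,y_{s-1}$, while $\E y_s=(l/N)I$. So the
terms of $Z$ are orthogonal, and
$\E Z^2\le l\sum_s\E\|h_s^\circ\|^2$. Next,
\[
\|h_s^\circ\|^2=\iint\tr(q^\circ Aq^\circ A^{-1})\,d\mu(\zeta)\,d\mu(\xi),
\qquad A=B_{s-1}(\zeta)B_{s-1}(\xi)^{-1}.
\]
The innermost factor of $A$ is
\[
L(y_{s-1},\beta;\zeta)L(y_{s-1},\beta;\xi)^{-1}
=I+(e^{\ii\varphi}-1)y_{s-1},\qquad
e^{\ii\varphi}=b_\beta(\zeta)/b_\beta(\xi).
\]
By Schur's lemma, conjugation by this factor, averaged over $y_{s-1}$,
acts on traceless matrices as the scalar
\[
\chi(\varphi)=\frac{|N-l+le^{\ii\varphi}|^2-1}{N^2-1}
=1-\frac{2l(N-l)}{N^2-1}(1-\cos\varphi).
\]
Averaging successively over $y_{s-1},\dots,y_1$, we obtain
$\chi(\varphi)^{s-1}$.

Since $\chi\ge-1/3$, we have $|\chi(\varphi)|\le e^{-c\varphi^2}$ for
$|\varphi|\le\pi$. Under $\mu$ the value of $b_\beta$ is uniformly
distributed on the unit circle. Therefore
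\[
\E\|h_s^\circ\|^2=\frac{\|q^\circ\|^2}{2\pi}\int_{-\pi}^{\pi}
\chi(\varphi)^{s-1}d\varphi\le Cs^{-1/2}.
\]
Thus $\E Z^2\le Cn^{1/2}$, and (\ref{ident}) gives (\ref{Pi}).

\medskip

{\it 6. Back to the spins.} Let $d=m+n\ge1$ and
$G=\Theta_{m,n}^{-1}\delta\Theta_{m,n}$. This rational function is
anti-Hermitian on $\R$ and vanishes at infinity. In the variable
$w=(\zeta-\ii)/(\zeta+\ii)$ it has a Fourier series $\sum G_sw^s$ on
the unit circle, with $G_s=-G_{-s}^*$. Differentiating (\ref{ker}) and
using Douglas's formula, we find
\[
\|\delta\Pi\|^2=\frac1{4\pi^2}\iint
\frac{\|G(\zeta)-G(\xi)\|^2}{(\zeta-\xi)^2}\,d\zeta\,d\xi
=\sum_s|s|\,\|G_s\|^2.
\]

Put $M_{m,n}=M=\max_\R\|G\|$. The function $b_\alpha^mb_\beta^nG$ is
holomorphic in the disc $|w|\le1$, so its norm there is at most $M$.
Fix $\rho_0<1$ larger than $|w(\alpha)|$ and $|w(\beta)|$. On the
circle $|w|=\rho_0$ we have $\|G\|\le Mc^{-d}$, and Cauchy's estimate
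gives $\|G_s\|\le Mc^{-d}\rho_0^{|s|}$ for $s\ne0$. Hence
$\sum_{|s|>Cd}\|G_s\|\le M/4$ for a suitable $C$. Since $G$ vanishes
at $w=1$, we have $G=\sum G_s(w^s-1)$, and so
\[
M\le2\sum_{0<|s|\le Cd}\|G_s\|+\frac M2.
\]
The Cauchy-Schwarz inequality now gives
\begin{equation}\label{M}
M_{m,n}^2\le C\log(m+n+1)\,\|\delta\Pi\|^2.
\end{equation}

Finally, consider an edge going right or up from a vertex $v$ to a
vertex $v'$. Let $p$ be its spin, $L$ its Lax matrix and
$\gamma\in\{\alpha,\beta\}$ its parameter. From
$\Theta_{v'}=\Theta_vL$ we get
\[
L^{-1}\delta L=G_{v'}-L^{-1}G_vL.
\]
At the real point $\zeta=\re\gamma$ the matrix $L$ is unitary and
$\delta L=\pm2\delta p$. Hence $2\|\delta p\|\le M_v+M_{v'}$. Together
with (\ref{M}) and (\ref{Pi}) this proves (\ref{key}), and with it
(\ref{main}).

It remains to check the equality on the light cone. By (\ref{map}) we
have $p_{1-t}(t)=g[y_1]$, where $g$ is a product of the matrices
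$L(x_s,\alpha;\bar\beta)$ and does not depend on $y_1$. The map
$f=g[\,\cdot\,]$ of $X_l$ is holomorphic and homotopic to the
identity. If $\omega$ is the K\"ahler form and $a=l(N-l)$, then
\[
\int\|df\|^2\omega^a=2a\int f^*\omega\wedge\omega^{a-1}=2a\int\omega^a.
\]
Theorem 1 is proved.

\medskip

Several ingredients of this argument are classical. The spaces
$K(\Theta)$ and the action of the complex group on them come from the
Grassmannian model of loop groups and from the dressing method
\cite{PS,TU}. The use of degrees to control the growth of lengths and
areas goes back to Gromov and Arnold \cite{Gr,Ar}, and underlies the
notion of algebraic entropy \cite{BV}. A degree by itself bounds only
the total area of a complex curve, while real rotations sweep out just
a circle on that curve. The identity (\ref{ident}) is what bounds the
mean area density on this circle.

To go beyond infinite temperature we use lengths instead of areas. Let
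$\nu$ be a probability measure on the initial data which is invariant
under the shift by two sites. It need not be invariant in time. Call a
pair of sites $\{2a,2a+1\}$ a cell, and let $H_n$ be the relative
entropy of the marginal of $\nu$ on $n$ consecutive cells with respect
to the uniform measure. The sequence $H_n$ is superadditive, so
$H_n/n$ converges to its supremum. We say that $\nu$ has {\it finite
entropy} if this limit is finite.

\begin{theorem}
For all $i,j$, all $t\ge1$ and all values of the initial spins other
than $p_i$,
\begin{equation}\label{first}
\int D_{ij}(t)\,dp_i\le Ct.
\end{equation}
If $\nu$ has finite entropy, then $t^{-1}\log\sum_jD_{ij}(t)\to0$ in
$L^1(\nu)$.
\end{theorem}

For (\ref{first}) we may again take $i=1$ and work in the quadrant.
This time we rotate one spin only:
$y_1(\theta)=e^{\ii\theta q}y_1e^{-\ii\theta q}$. By (\ref{K}) and
(\ref{sum}), for $n\ge1$ the space $K(\Theta_{m,n})$ has a basis
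consisting of
\begin{itemize}
\item a fixed basis of $U$;
\item the vectors $e_\beta e^{\ii\theta q}u$, with $u$ running over a
basis of $\Ran y_1$;
\item the vectors $L(y_1(\theta),\beta)f$, with $f$ running over a
basis of the space $K(L(y_2,\beta)\cdots L(y_n,\beta))$.
\end{itemize}
Only $nl$ of these vectors depend on $\theta$, each as a trigonometric
polynomial of degree at most one.

Let $\Gamma$ be the Gram matrix of this basis. Let $E$ be the matrix
whose columns are the limits $\lim_{\zeta\to\infty}\zeta f(\zeta)$ for
the basis vectors $f$. The matrix $Q_{m,n}=E\Gamma^{-1}E^*$ does not
depend on the choice of basis. Computing it in an orthonormal basis
provided by (\ref{K}), we see that it increases by
$(\im\alpha/\pi)(I-p)$ along a horizontal edge with spin $p$, and by
$(\im\beta/\pi)p$ along a vertical one.

By Cramer's rule the entries of $Q_{m,n}$ are ratios of trigonometric
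polynomials of degree at most $2nl$. Thus the real and imaginary parts
of the entries of $p_j(t)$ are ratios of real trigonometric
polynomials of degree at most $Ct$. They are bounded by one, and each
of them, unless constant, takes every value at most $Ct$ times. It
follows that
\[
\int_0^{2\pi}\|\partial_\theta p_j(t)\|\,d\theta\le Ct.
\]
Averaging over $y_1$ and summing over the basis of projectors $q$, as
in the first step, we obtain (\ref{first}).

For the second claim take $i\in\{0,1\}$ and put $D=\sum_jD_{ij}(t)$.
This function depends only on the cells $-t,\dots,t$, and
$\int D\,dp_i\le Ct^2$. Let $H'$ be the relative entropy of the
marginal of $\nu$ on these cells with the site $i$ removed. By
monotonicity and superadditivity, $H'\ge2H_t$. Apply the inequality
\[
\int f\,d\nu'\le H(\nu'\,|\,dp)+\log\int e^f dp
\]
to $f=\log(1+D)$, where $\nu'$ is the conditional law of $p_i$ given
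the other spins in these cells. The mean relative entropy of $\nu'$ is
$H_{2t+1}-H'$, so
\[
\int\log(1+D)\,d\nu\le H_{2t+1}-2H_t+\log(1+Ct^2)=o(t).
\]
On the other hand, the coefficient of $1/\zeta$ in (\ref{Lax}) shows
that $R$ preserves $(\im\alpha)x+(\im\beta)y$. Differentiating this
conservation law with respect to $p_i(0)$ gives $D\ge c$. Theorem 2 is
proved.

\subsection*{Example 1}
{\it The Landau-Lifshitz circuit.}
\medskip

Let $N=2$, $k=l=1$, $\alpha=-\tau+\ii$ and $\beta=\tau+\ii$, with real
$\tau\neq0$. Write $p=(I+S\cdot\sigma)/2$, where $S$ is a unit vector
in $\R^3$ and $\sigma$ is the vector of Pauli matrices. Then
$L(p,\gamma)$ is a scalar multiple of
$\zeta-\re\gamma-\ii S\cdot\sigma$, and (\ref{Lax}) gives the map of
Krajnik and Prosen \cite{KP}:
\[
S_1'=\frac{\varrho S_1+\tau^2S_2+\tau S_1\times S_2}{\varrho+\tau^2},
\qquad S_2'=S_1+S_2-S_1',\qquad \varrho=\frac{1+S_1\cdot S_2}2.
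\]
Here $S_1,S_2,S_1',S_2'$ correspond to $x,y,\tilde y,\tilde x$. In
terms of the usual Poisson bracket,
$D_{ij}(t)^2=\sum_{a,b}\{S_j^b(t),S_i^a(0)\}^2$, and Theorem 1 reads
\[
2\le\max_j\,\sum_{a,b}\E\{S_j^b(t),S_i^a(0)\}^2\le Ct^{5/4}\log(t+1).
\]

No such bound holds for all initial data. Let $S=e_3$ on the
horizontal edges and $S=-e_3$ on the vertical ones; this is a
solution. Small transverse perturbations $u,v\in\C$ of these two spins
obey
\[
\tilde u=u-\frac{\ii}{\tau}(u+v),\qquad
\tilde v=v+\frac{\ii}{\tau}(u+v).
\]
On plane waves with wave number $\vartheta$ one time step acts by a
matrix with determinant $1$ and trace
$2(\cos\vartheta-\tau^{-1}\sin\vartheta)$. The maximum of this trace
is $2\cosh\lambda$, where $\sinh\lambda=1/|\tau|$. By Parseval's
identity,
\[
\sum_j\big(D_{0j}(t)^2+D_{1j}(t)^2\big)=e^{2\lambda t+o(t)}.
\]
So the circuit has unstable orbits of the kind that cause exponential
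growth of the OTOC in \cite{XSC}, and Theorem 1 shows that here they
do not dominate the average. The measure concentrated on this solution
also shows that the entropy assumption in Theorem 2 cannot be dropped.

\subsection*{Example 2}
{\it Integrable matrix models.}
\medskip

Let $k=l$ and $\im\alpha=\im\beta=1$. Then $L(p,\gamma)$ is a scalar
multiple of $\zeta-\re\gamma+\ii(I-2p)$. Up to a reflection of the
chain, our lattice is the untwisted circuit of Krajnik, Ilievski and
Prosen \cite{KIP} on the complex Grassmannian.

Theorem 2 applies to the polarized product states with density
proportional to $\prod_j e^{\tr(hp_j)}$, where $h$ is Hermitian. More
generally, it applies to every translation-invariant Gibbs state with
an absolutely summable interaction. In these states the conditional
density of one spin given all the others is bounded. Hence
(\ref{first}) shows that the mean of $D_{ij}(t)$ grows at most
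linearly.

\subsection*{Example 3}
{\it Weakly broken integrability.}
\medskip

Suppose that each application of $R$ is followed by the time
$\varepsilon$ flow of a fixed smooth volume-preserving vector field on
the same pair of spins, for instance a Hamiltonian one. Let
$p_j^\varepsilon(t)$ be the perturbed trajectory with the same initial
data as $p_j(t)$. We claim that
\begin{equation}\label{shadow}
\big(\E\|p_j^\varepsilon(t)-p_j(t)\|^2\big)^{1/2}
\le C|\varepsilon|\,t^{21/8}\log^{1/2}(t+1),
\end{equation}
where $C$ now depends on the vector field as well.

Indeed, let $F_s$ express the unperturbed $p_j(t)$ through the
configuration at time $s$. Let $\Xi_s$ be the perturbing flow applied
to all pairs of the $s$-th step. The difference in (\ref{shadow}) is a
telescoping sum of the functions $F_s\circ\Xi_s-F_s$, $s=1,\dots,t$,
each evaluated at a uniformly distributed configuration. Since the
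flow preserves the measure, the $L^2$ norm of such a term is at most
$C|\varepsilon|$ times the sum of the $L^2$ norms of the differentials
of $F_s$ with respect to the individual spins. At most $2t+1$ of these
are non-zero, and each is at most $Ct^{5/8}\log^{1/2}(t+1)$ by
Theorem 1. This proves (\ref{shadow}).

Thus in infinite volume the integrable trajectory predicts the
perturbed one for all $t\le|\varepsilon|^{-a}$ with $a<8/21$, as
$\varepsilon\to0$. The Lieb-Robinson estimate gives this only for
times of order $\log(1/|\varepsilon|)$.

We close with the limits of these results. We do not claim that the
exponent $5/4$ is optimal, and we have no polynomial bound for moments
of $D_{ij}(t)$ higher than the second. In the language of \cite{KHN},
we have proved that the velocity-dependent Lyapunov exponent is
non-positive on every ray and zero on the light cone, but not that it
equals zero on the interior rays. Finally, the degree of our curve
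counts time steps, so the argument does not cover the continuous-time
limit $\tau\to0$.

\end{document}
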